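\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\op}{\approx}
\DeclareMathOperator{\Alph}{Alph}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lce}{lce}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Maximum Number of Order-Preserving Squares in a String}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fragment $uv$ of a string is an order-preserving square if its halves are different but order-isomorphic. Gawrychowski, Ghazawi, and Landau [CPM 2023] proved that the maximum number of such fragments, for length $n$ and alphabet size $\sigma$, is $\Theta(\sigma n)$. We determine this maximum up to a factor of $1+o(1)$ for all $2\le\sigma\le n$. It never exceeds
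\[
n\cdot\min\Bigl\{\sigma-1,\ \tfrac14(\sigma-1)+\tfrac34\log_2 n\Bigr\},
\]
and this bound is asymptotically attained whenever $\sigma=o(n)$. For larger alphabets we find the correction, which depends on $n\bmod\sigma$. We also solve the open problem of Gawrychowski et al.: the maximum number of pairwise non-order-isomorphic order-preserving squares is $\Theta(\sigma n)$, and they can be reported in $\Oh(\sigma n)$ time.
\end{abstract}

\section{Introduction}
Squares, that is, strings of the form $uu$, have been studied since the work of Thue~\cite{Thue}, and much of this work asks how many of them fit into a string of length $n$. For distinct squares, Fraenkel and Simpson~\cite{FS} gave an upper bound of $2n$ and a lower bound of $n-o(n)$. Brlek and Li~\cite{BL} closed the gap by showing that there are fewer than $n$. For occurrences of primitively rooted squares, Bannai, Mieno, and Nakashima~\cite{BMN} proved the bound $n\log_2 n$.

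Kociumaka, Radoszewski, Rytter, and Wale\'n~\cite{KRRW} considered the same questions when the two halves only need to be equivalent, in the Abelian, parameterized, or order-preserving sense. They showed that a string over $\sigma$ letters has at most $\binom{\sigma}{2}n$ fragments whose halves are order-isomorphic and different. Gawrychowski, Ghazawi, and Landau~\cite{GGL} reduced this to $\Oh(\sigma n)$, with a proof that gives $(64\sigma+3)n$. They also constructed strings with $\Omega(\sigma n)$ such fragments that are distinct as words, and asked how many can be pairwise non-order-isomorphic. The parameterized version of this question was settled by Hamai et al.~\cite{Hamai}, whose summary of known bounds lists no lower bound for the order-preserving version.

On the algorithmic side, Crochemore et al.~\cite{Index} used the order-preserving suffix tree to list all occurrences of order-preserving squares in $\Oh(n\log n)$ time plus the size of the output. The algorithm of~\cite{GGL} lists those with different halves in $\Oh(\sigma n)$ time. Nakashima, Radoszewski, and Wale\'n~\cite{NRW} count the distinct ones, and the non-isomorphic ones, in $\Oh(n\log n)$ time.

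\subparagraph*{Our results.}
As in~\cite{GGL}, an \emph{order-preserving square}, or \emph{op-square}, is a fragment $uv$ such that $u\ne v$ and $u$ is order-isomorphic to $v$. Fragments at different positions are counted separately unless we say otherwise. Let $M(n,\sigma)$ be the maximum number of op-squares in a string of length $n$ over an alphabet of size $\sigma$. All logarithms are binary. Our main result is an upper bound with optimal constants.

\begin{theorem}\label{thm:upper}
For all $n$ and $\sigma$,
\[
M(n,\sigma)\le\min\Bigl\{(\sigma-1)n,\ \tfrac14(\sigma-1)n+\tfrac34\,n\log n\Bigr\}.
\]
\end{theorem}

The first term is attained up to an additive $2^\sigma$, and the second takes over when $\sigma$ passes $\log n$. A further correction is needed only when $\sigma$ is proportional to $n$.

\begin{theorem}\label{thm:exact}
Write $n=q\sigma+r$ with $0\le r<\sigma$. As $n\to\infty$, uniformly for $2\le\sigma\le n$,
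\[
M(n,\sigma)=(1+o(1))\cdot\min\Bigl\{(\sigma-1)n,\ \tfrac14(q\sigma^2+r^2)+\tfrac34\,n\log n\Bigr\}.
\]
If $\sigma/\log n\to\infty$, the same formula holds when we count op-squares that are distinct as words.
\end{theorem}

Note that $q\sigma^2+r^2=\sigma n-r(\sigma-r)$. Thus the maximum is asymptotically $(\sigma-1)n$ for $\sigma\le\log n$, and $\sigma n/4$ for $\log n\ll\sigma\ll n$. In the latter range the construction of~\cite{GGL} turns out to be optimal. Our last result answers the question left open there.

\begin{theorem}\label{thm:noniso}
For $2\le\sigma\le n$, the maximum number of pairwise non-order-isomorphic op-squares in a string of length $n$ over an alphabet of size $\sigma$ is $\Theta(\sigma n)$. One op-square from each class can be reported in $\Oh(\sigma n)$ time.
\end{theorem}

The constructions are in Section~\ref{sec:lower}, the upper bounds in Section~\ref{sec:upper}, and the algorithm in Section~\ref{sec:algo}.

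\subparagraph*{High-level description of our techniques.}
The lower bound combines two strings. The ruler sequence $1213121\ldots$ gains one op-square per position from each new letter, but each new letter doubles its period. An increasing string gains only a quarter per letter, but it is short. We use the first as long as the length allows, and spend the remaining letters on the second.

The earlier upper bounds treat each suffix separately. This cannot give $\sigma-1$ per position, since three prefixes of the ternary string $131232$ are op-squares. We instead group the op-squares by the number $k$ of distinct letters in a half. We then map each of them injectively to a \emph{slot} $(k,x)$, where $x$ is its center or its start. There are at most $(\sigma-1)n$ slots.

For the second bound we arrange the op-squares into order-preserving analogues of runs~\cite{KK} and use two budgets. One is the set of slots, of which a long run occupies about four times as many as it has op-squares. The other is $n\log n$. It comes from counting consecutive occurrences in the order-preserving suffix tree, and refines the smaller-half argument familiar from algorithms for repetitions~\cite{Cro,Index}. The first budget plus three times the second pays for every op-square four times. The difficulty is that two nested runs can compete for a slot. We show that the lost slots are compensated by savings in the second budget.

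\section{Preliminaries}\label{sec:prelim}
Fix a string $w=w[0]\cdots w[n-1]$ over an ordered alphabet of size $\sigma$, and let $w[i,j)$ denote the fragment $w[i]\cdots w[j-1]$. The \emph{point} $x$ is the boundary just before $w[x]$. We write $z_+=\max\{z,0\}$. The set of letters of a string $u$ is $\Alph(u)$, and its \emph{rank} is $\rk(u)=|\Alph(u)|$.

Strings $u$ and $v$ are order-isomorphic, written $u\op v$, if an increasing bijection $\Alph(u)\to\Alph(v)$ maps $u$ to $v$ letter by letter. Such strings have the same rank, and they are equal if they have the same set of letters. An \emph{op-occurrence} of $u$ is a fragment order-isomorphic to $u$.

We denote an op-square by $(x,\ell)$, where $x$ is its \emph{center} and $w[x-\ell,x)$, $w[x,x+\ell)$ are its \emph{arms}. Its rank is the rank of an arm. The arms have different sets of letters, so the rank is at most $\sigma-1$. Let $(x,\ell)$ and $(x,\ell')$ be op-squares with $\ell<\ell'$. The shorter left arm is a suffix of the longer one, and the shorter right arm is a prefix of the longer one. Hence:
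\begin{equation}\label{eq:border}
\text{in each arm of $(x,\ell')$, the prefix and the suffix of length $\ell$ are both $\op w[x,x+\ell)$.}
\end{equation}

For a string $F$ and $\delta\ge1$, let $c_\delta(F)$ be the sequence of the values $\sgn(F[i+\delta]-F[i])$, for $0\le i<|F|-\delta$. We call $p$ a \emph{local period} of $F$ if $c_\delta(F)$ has period $p$ for every $\delta\le p$. This is a variant of the sliding op-periods of Gourdel et al.~\cite{Gourdel}. Local periods are preserved by order-isomorphism, by reversal, and by passing to a fragment. The following two facts are immediate from the definition.
\begin{itemize}
\item If $p$ is a local period of $F$, then fragments of $F$ of equal length at most $p$ whose starts are congruent modulo $p$ are order-isomorphic.
\item If the prefix and the suffix of $F$ of length $|F|-p$ are order-isomorphic, then $p$ is a local period of $F$. In particular, $\ell$ is a local period of an op-square $(x,\ell)$.
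\end{itemize}

\begin{definition}
A \emph{run with period $p$} is a fragment $w[\alpha,\beta)$ of length at least $2p$ that is maximal with local period $p$ and has no proper divisor of $p$ as a local period. The period is part of the data of the run. The run is \emph{moving} if $p$ is not a period of it in the ordinary sense. Its \emph{core} is the set of points $x$ with $\alpha+p\le x\le\beta-p$. A \emph{progression} of the run is a nonempty intersection of the core with a residue class modulo $p$. It is moving if the run is.
\end{definition}

Every fragment with local period $\pi$ and length at least $2\pi$ lies in a run whose period divides $\pi$: take the smallest divisor of $\pi$ that is a local period, and extend the fragment maximally. We regard progressions of different runs as different objects.

\begin{proposition}\label{prop:sync}
Let $w[\alpha,\beta)$ be a run with period $p$.
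\begin{enumerate}[(a)]
\item Order-isomorphic fragments of the run of length $p$ start at positions congruent modulo $p$.
\item If $x$ is in the core, $\alpha\le i<x$, and $w[i,i+L)\op w[x,x+L)$, then $L\le\beta-x$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let the starts differ by $s$, and let $g=\gcd(s,p)$. For $\delta\le g$, view the $p$-periodic sequence $c_\delta$ of the run as a function $\gamma$ on $\mathbb Z_p$. We know that $\gamma(t)=\gamma(t+s)$ for all but $\delta$ consecutive residues $t$. The cycles of the map $t\mapsto t+s$ are the classes modulo $g$. Each cycle misses at most one of these equalities, so $\gamma$ is constant on it. Thus $g$ is a local period of the run, and $g=p$.

(b) Suppose that $L>\beta-x\ge p$. By (a), $p$ divides $x-i$. For every $\delta\le p$, the letters at positions $\beta-\delta$ and $\beta$ compare in the same way as the letters $x-i$ positions earlier, which lie in the run. So $w[\alpha,\beta+1)$ has local period $p$, contradicting maximality.
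\end{proof}

\begin{proposition}\label{prop:overlap}
\leavevmode
\begin{enumerate}[(a)]
\item Different runs with periods $p$ and $p'$ share fewer than $p+p'$ positions.
\item Suppose that their cores share a point $x$. Then $p\ne p'$. If $p<p'$, then the run with period $p$ lies in $w[x-p',x+p')$ and is shorter than $p+p'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Suppose that they share at least $p+p'$ positions. Each condition in the definition of a local period $p$ involves at most $2p+1$ consecutive positions. So if $p=p'$, then the union has local period $p$ and the runs coincide.

Let $p<p'$ and $g=\gcd(p,p')$. For $\delta\le g$, the sequence $c_\delta$ of the common part has periods $p$ and $p'$ and length at least $p+p'-g$. By the theorem of Fine and Wilf~\cite{FW}, it has period $g$. Its length is at least $p'$, so $c_\delta$ of the whole run with period $p'$ has period $g$. This makes a proper divisor of $p'$ a local period, a contradiction.

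(b) The first run extends at least $p$ positions to each side of $x$, and the second at least $p'$. By (a), we have $p\neq p'$, and for $p<p'$ the first run extends fewer than $p'$ positions to each side. It is then contained in the second run, and (a) bounds its length.
\end{proof}

The next proposition adapts to local periods an argument of~\cite{GGL}, which finds a leftmost occurrence of a letter in every block.

\begin{proposition}\label{prop:growth}
Let $B_0B_1\cdots B_j$, $j\ge1$, be a fragment of a moving run with period $p$, where every $B_i$ has length $p$. Then $B_j$ contains a letter that occurs in none of the other blocks, and so does $B_0$.
\end{proposition}
\begin{proof}
The blocks are order-isomorphic. Since $c_p$ has period $p$, for each offset $t$ the sequence $B_0[t],\dots,B_j[t]$ is strictly increasing, constant, or strictly decreasing. The run is moving, so not all of these sequences are constant. By symmetry, assume that some are increasing, and among them choose the offset $t$ with the largest $B_0[t]$.

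Consider any $i<j$ and any offset $t'$. If $B_0[t']\le B_0[t]$, then $B_i[t']\le B_i[t]<B_j[t]$. Otherwise the sequence at $t'$ is not increasing, so $B_i[t']\ge B_j[t']>B_j[t]$. Thus $B_j[t]$ occurs in no other block. The claim for $B_0$ follows by reversal.
\end{proof}

\section{Lower Bound}\label{sec:lower}
We give three constructions. The first is for large alphabets, and is the string of~\cite{GGL} with a suffix appended.

\begin{proposition}\label{prop:large}
Let $n=q\sigma+r$ with $q\ge1$ and $0\le r<\sigma$. The string $1^q2^q\cdots\sigma^q\,r(r-1)\cdots1$ contains $\frac14(q\sigma^2+r^2)-\Oh(n)$ op-squares that are distinct as words.
\end{proposition}
\begin{proof}
A fragment of $1^q\cdots\sigma^q$ of length $2jq$ is an op-square, because its right half arises from its left half by adding $j$ to every letter. As a word, it determines its starting position. There are $\sum_{j\le\sigma/2}(q\sigma-2jq+1)=q\sigma^2/4-\Oh(n)$ such fragments. The decreasing suffix contributes $\lfloor r^2/4\rfloor$ further op-squares.
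\end{proof}

For smaller alphabets, choose $0\le d\le\sigma-1$ and let $\tau=\sigma-d$. For $i=1,\dots,n$, let $\nu(i)$ be the exponent of the largest power of two that divides $i$. Define the $i$-th letter of $w_d$ to be
\[
\begin{cases}
1+\nu(i)&\text{if }\nu(i)<d,\\
d+1+\bigl((i/2^d-1)\bmod\tau\bigr)&\text{otherwise.}
\end{cases}
\]
We call the letters greater than $d$ \emph{big}. For example, $d=2$ and $\sigma=5$ give $1213\,1214\,1215\,1213\ldots$

\begin{proposition}\label{prop:small}
The string $w_d$ contains at least $dn-2^{d+1}$ op-squares with arms shorter than $2^d$. If $2^d\sigma^2\le n$, it contains at least $\tau n/4-n$ other op-squares.
\end{proposition}
\begin{proof}
Let $0\le j<d$ and consider any fragment of length $2^{j+1}$. Each half contains exactly one position divisible by $2^j$, at the same offset. At all other offsets the halves agree and have letters at most $j$. One of the two special positions holds $j+1$, and the other holds a larger letter. So the fragment is an op-square. Summing over $j$ gives the first claim.

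The big letters form repeated copies of the sequence $d+1,\dots,\sigma$. Choose $2j$ consecutive big letters within one copy. Over all $j\ge1$, there are $\lfloor\tau^2/4\rfloor$ choices per copy. In at least $n/(2^d\tau)-2$ copies, each choice is the set of big letters of $2^d$ fragments of length $2j\cdot2^d$. The halves of such a fragment agree on the small letters, and their big letters are increasing and different. We obtain at least
\[
2^d\lfloor\tau^2/4\rfloor\Bigl(\frac{n}{2^d\tau}-2\Bigr)\ge\frac{\tau n}4-\frac n4-\frac{2^d\tau^2}2\ge\frac{\tau n}4-n
\]
op-squares.
\end{proof}

Taking $d=\sigma-1$ shows that $M(n,\sigma)\ge(\sigma-1)n-2^\sigma$.

The last construction makes the op-squares non-isomorphic. It contains a letter whose two occurrences are too far apart to lie in one arm, but whose position within the whole square can be recognized. Hamai et al.~\cite{Hamai} use distant equal letters for the same purpose in the parameterized setting. Here the repetition must not disturb the order within an arm, which we ensure by interleaving two increasing sequences.

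\begin{theorem}\label{thm:nonisolower}
For all $2\le\sigma\le n$, some string of length $n$ over $\sigma$ letters contains $\Omega(\sigma n)$ pairwise non-order-isomorphic op-squares.
\end{theorem}
\begin{proof}
For $\sigma<6$, use the op-squares $1^j2^j$ in $1^{\lfloor n/2\rfloor}2^{\lceil n/2\rceil}$. Otherwise let $m=\lfloor\sigma/6\rfloor$ and $h=\lfloor(n+1)/(6m+1)\rfloor\ge1$. Define $z=a_1b_1a_2b_2\cdots a_{3m}b_{3m}$ by
\[
a_i=2i,\qquad b_i=2(i+m)+1\ \text{ for }i\ne m,\qquad b_m=4m.
\]
Both sequences are increasing, and the only repeated letter is $b_m=a_{2m}=4m$. Among any $j\le m$ consecutive pairs $a_ib_i$, every $a_i$ is smaller than every $b_{i'}$. Consequently, $a_sb_s\cdots a_{s+2j-1}b_{s+2j-1}$ is an op-square. We use those with $j\le m$ and $2m-2j<s\le m$, which contain both copies of $4m$. There are $\sum_{j\le m}(2j-m)_+\ge m^2/4$ of them.

Insert $0^{h-1}$ before every letter of $z$ and at its end, and pad with zeros to length $n$. The resulting string has at most $6m\le\sigma$ letters. Each selected op-square gives $h$ op-squares of length $4jh$ in it, one for each number of leading zeros from $0$ to $h-1$.

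In each of these fragments, $4m$ is the only repeated letter that is not the smallest letter. The isomorphism class of the fragment therefore determines the offset of the first $4m$, and hence the starting position. So we have $hm^2/4=\Omega(\sigma n)$ different classes.
\end{proof}

\section{Upper Bound}\label{sec:upper}
A \emph{slot} is a pair $(k,x)$ with $1\le k\le\sigma-1$ and $1\le x\le n-1$. We first prove the bound $(\sigma-1)n$ by giving every op-square its own slot. This part does not use runs.

An op-square is \emph{dominated} if there is a longer op-square with the same center and the same rank. The \emph{anchor} of $(x,\ell)$ is its start $x-\ell$ if it is dominated, and its center $x$ otherwise.

\begin{lemma}\label{lem:dominated}
Let $(x,\ell)$ be a dominated op-square of rank $k$, and let $y=x-\ell$.
\begin{enumerate}[(a)]
\item There is $i<y$ with $\Alph(w[i,y))=\Alph(w[y,x))$.
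\item No longer op-square of rank $k$ starts at $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u,v$ be the arms of $(x,\ell)$, and let $U,V$ be the arms of a longer op-square $(x,\ell+\pi)$ of rank $k$. The arms are nested and have equal rank, so $\Alph(u)=\Alph(U)=:A$ and $\Alph(v)=\Alph(V)=:A'$. Hence the same bijection maps $U$ to $V$ and $u$ to $v$. As $v$ is a prefix of $V$, the string $u$ is a prefix of $U$. It is also a suffix of $U$. Thus $U$ and $V$ have the ordinary period $\pi$, and each of them has all its letters among its first $\pi$ positions. This proves (a), with $i=y-\pi$.

Let $z\ge x$ be the first position with $w[z]\notin A$. Since $A'\not\subseteq A$, we have $z<x+\min\{\pi,\ell\}$. Suppose that an op-square of rank $k$ starts at $y$ and has center $x'>x$. Its left arm has alphabet $A$, so $x'\le z$. Its right arm begins with $w[x',x'+\ell)\op u$. This fragment has rank $k$ and lies in $V$, because $x'<x+\pi$. So it has alphabet $A'$, and therefore equals $v$. It contains position $z$, which gives $w[z-(x'-x)]=w[z]$. This contradicts the choice of $z$.
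\end{proof}

\begin{lemma}\label{lem:anchor}
Different op-squares of the same rank have different anchors. Consequently, $w$ contains at most $(\sigma-1)n$ op-squares.
\end{lemma}
\begin{proof}
Two undominated op-squares of the same rank have different centers by definition. Two dominated ones have different starts by Lemma~\ref{lem:dominated}(b). Finally, suppose that a dominated op-square of rank $k$ starts at the center $y$ of an op-square $uv$ of rank $k$. By Lemma~\ref{lem:dominated}(a), a fragment ending at $y$ and a fragment starting at $y$ have the same set $A$ of $k$ letters. These fragments are nested with $u$ and $v$, respectively. Hence $\Alph(u)=A=\Alph(v)$, which is impossible.
\end{proof}

We now turn to the second bound of Theorem~\ref{thm:upper}. In sums over progressions $\Pi$, the letter $m$ stands for $|\Pi|$.

Every op-square $(x,\ell)$ lies in a run whose period $p$ divides $\ell$. This run is moving, since the arms differ, and $x$ lies in its core. If $x$ is the $t$-th point of its progression, then the run extends $t$ full periods to the left of $x$ and $m+1-t$ full periods to the right. Hence $\ell/p$ is at most
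\[
\mu(x,\Pi)=\min\{t,\ m+1-t\}.
\]
Summing over $t$, the number $T$ of op-squares in $w$ satisfies
\begin{equation}\label{eq:T}
T\le\sum_{\Pi\text{ moving}}Q(m),\qquad\text{where }Q(m)=\lfloor(m+1)^2/4\rfloor.
\end{equation}
Conversely, if $x$ is in the core of a moving run with period $p$, then $(x,p)$ is an op-square by Proposition~\ref{prop:growth}. We call such op-squares \emph{basic}.

\subparagraph*{Links.}
Let $\lce(i,j)$ be the largest $L$ with $w[i,i+L)\op w[j,j+L)$. The order-preserving suffix tree~\cite{Index} has leaves $0,\dots,n-1$, and the lowest common ancestor of $i\neq j$ has string depth $\lce(i,j)$. We make this tree binary by replacing each node of higher degree with a binary tree whose internal nodes all have the string depth of that node.

A pair $i<j$ is a \emph{link} if no leaf below their lowest common ancestor lies strictly between $i$ and $j$. In particular, the starts of two consecutive op-occurrences of any string form a link. A link is \emph{external} if no progression contains both of its ends. An external link $(i,j)$ is \emph{spare} if $(j,j-i)$ is not an op-square. Let $Y$ be the number of spare links. Define
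\[
G(1)=0,\qquad G(m)=m\log m-m-\lfloor m/2\rfloor+2\quad\text{for }m\ge2.
\]
We have $G(m)\ge m-1$. This is checked directly for $m\le5$, and follows from $\log m>5/2$ for $m\ge6$.

\begin{lemma}\label{lem:links}
$\displaystyle Y+\sum_{\Pi\text{ moving}}1+\sum_{\Pi}G(m)\le n\log n$.
\end{lemma}
\begin{proof}
Let $x$ be the first point of a moving progression with period $p$. By Proposition~\ref{prop:sync}(a), the pair $(x-p,x)$ is a link. Suppose that both ends belong to a progression with period $p'$, which must divide $p$. Then the two runs share $w[x-p,x+p')$, so they coincide by Proposition~\ref{prop:overlap}(a). This is impossible, as $x-p$ is not in the core. The link is thus external. It is not spare, and it determines the progression. It remains to show that there are at most $n\log n-\sum_\Pi G(m)$ external links.

Let $E(a,b)=(a+b)\log(a+b)-a\log a-b\log b$, with $0\log0=0$. This function is increasing, concave, and homogeneous of degree one. Hence it is superadditive, and $E(a,b)\ge2\min\{a,b\}$.

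Fix an internal node $\nu$. List its leaves in increasing order, and color them red or blue according to the child they belong to. The links with lowest common ancestor $\nu$ are the color changes in this list. Let $e_\nu$ be the number of external ones, and let $E_\nu$ be the value of $E$ at the numbers of red and blue leaves.

We say that $\nu$ \emph{splits} a progression that has leaves of both colors. The string depth of $\nu$ is then at least the period $p$ of the progression. By Proposition~\ref{prop:sync}(a), the leaves of the progression form a contiguous \emph{segment} of the list. By Proposition~\ref{prop:sync}(b), the string depth is at most $R-2p$, where $R$ is the length of the run. Different segments are disjoint. Indeed, if progressions with periods $p<p'$ were both split by $\nu$ and shared a point, Proposition~\ref{prop:overlap}(b) would give $p'\le R-2p<p'$.

Let $a$ and $b$ denote the numbers of red and blue leaves in a segment. We claim that
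\begin{equation}\label{eq:node}
e_\nu\le E_\nu-\sum_{\text{segments}}\bigl(E(a,b)-1-[a,b\ge2]\bigr),
\end{equation}
where the bracket is $1$ if the condition holds and $0$ otherwise. Call the leaves outside the segments \emph{free}, and shorten each segment as follows.
\begin{enumerate}[(i)]
\item If its ends have different colors, keep only the two ends.
\item If its ends have the same color and $a,b\ge2$, keep only one end.
\item Otherwise the ends have the same color and exactly one leaf has the other color. Keep these three leaves, and declare one end free.
\end{enumerate}
Let $s_1,s_2,s_3$ count the segments of each type, and let $a_0,b_0$ count the free leaves of each color. The shortened list has $e_\nu+s_1+2s_3$ color changes. Its rarer color occurs at most $\min\{a_0,b_0\}+s_1+s_2+s_3$ times, and the number of changes is at most twice that. Therefore $e_\nu\le E(a_0,b_0)+s_1+2s_2$. Removing the free end from a segment of type (iii) lowers its value of $E$ by at most $E(2,1)-E(1,1)<1$. By superadditivity,
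\[
E(a_0,b_0)\le E_\nu-\sum_{\text{segments}}E(a,b)+s_3,
\]
and \eqref{eq:node} follows.

Now sum \eqref{eq:node} over all nodes. The values $E_\nu$ telescope to $n\log n$. The nodes that split a progression of size $m\ge2$ form a binary tree with $m$ leaves. There are $m-1$ of them, and their values $E(a,b)$ telescope to $m\log m$. By induction on the tree, at most $\lfloor m/2\rfloor-1$ of them have $a,b\ge2$. So the progression subtracts at least $G(m)$.
\end{proof}

\subparagraph*{Claims.}
Next, we let the progressions claim slots. Let $x$ be a point of a moving progression $\Pi$ with period $p$ and size $m$, and let $\mu=\mu(x,\Pi)$. The run contains $m+1$ \emph{blocks} $w[x+ip,x+(i+1)p)$, with $m+1-\mu$ of them on one side of $x$ and $\mu$ on the other.

Let $W_1$ be the block adjacent to $x$ on the first side. Obtain $W_2,\dots,W_{m+1}$ by adding one adjacent block at a time, finishing the first side before starting the second. By Proposition~\ref{prop:growth},
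\[
\rk(W_1)<\rk(W_2)<\dots<\rk(W_{m+1})\le\sigma.
\]
The pair $(x,\Pi)$ makes the following \emph{claims}.
\begin{itemize}
\item If $m=1$, it claims the slot given by the rank and the anchor of the basic op-square $(x,p)$.
\item If $m\ge2$, it claims the slots $(\rk(W_i),x)$ for $1\le i\le m-1$.
\end{itemize}
The $\mu-1$ claims with $m+1-\mu\le i\le m-1$ are called \emph{high}. They all have $i\ge2$. A high claim is \emph{blocked} by a basic op-square $(x,\ell)$ if $\ell>p$ and this op-square has rank $\rk(W_i)$.

\begin{lemma}\label{lem:claims}
No two unblocked claims are for the same slot. Every basic op-square blocks at most one claim.
\end{lemma}
\begin{proof}
Claims made by progressions of size $1$ are for different slots, by Lemma~\ref{lem:anchor}.

Suppose that a dominated op-square of rank $k$ starts at $x$, and that $(x,\Pi)$ with $m\ge2$ claims $(k,x)$. By Lemma~\ref{lem:dominated}(a), there are fragments $w[i,x)$ and $w[x,j)$ with the same set $A$ of $k$ letters. Each of the two blocks adjacent to $x$ has rank at most $k$ and is nested with one of these fragments, so its letters belong to $A$. By Proposition~\ref{prop:growth}, the left one has a letter that occurs in no block to the right of $x$. This letter occurs in $w[x,j)$, so $w[x,j)$ contains all blocks to the right of $x$. Symmetrically, $w[i,x)$ contains all blocks to the left. Thus $k\ge\rk(W_{m+1})$, a contradiction.

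In the remaining case, both claims are made at a common point $x$ by pairs $(x,\Pi)$ and $(x,\Pi')$ with periods $p<p'$, and both are for slots at $x$. We use primes for the objects associated with $\Pi'$. Let $k'=\rk(W_1')$ be the rank of $(x,p')$. If $m=1$, then $(x,p)$ is undominated, so its rank is less than $k'$ and the slots differ.

Let $m\ge2$. By Proposition~\ref{prop:overlap}(b), the fragment $W_m$ lies in $w[x-p',x+p')$, and $|W_m|=mp<p'$. The fragment $W_{m+1-\mu}$ lies in an arm of $(x,p')$, so $k'\ge\rk(W_{m+1-\mu})$. Hence only a high claim of $(x,\Pi)$ can coincide with a claim of $(x,\Pi')$.

If $(x,\Pi')$ makes more than one claim, then $m'\ge3$, and $W_2'$ is $w[x,x+2p')$ or $w[x-2p',x)$. It contains the op-occurrence of $W_m$ obtained by a shift of $p'$ to the right or to the left. So $\rk(W_2')\ge\rk(W_m)$, which exceeds all ranks claimed by $(x,\Pi)$. The only possible coincidence is therefore between a high claim of $(x,\Pi)$ and the claim $(k',x)$, and then the former is blocked.

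The claim $(k',x)$ is not high, so two high claims are never for the same slot. This gives the second statement.
\end{proof}

\subparagraph*{Blocked claims.}
To count the blocked claims, we distinguish two kinds of op-squares. An op-square $(x,\ell)$ is \emph{periodic} if its arms have a local period at most $\ell/5$. It is \emph{covered} if there is an integer $a\ge1$ such that $(y-\ell,y)$ is a spare link for every integer $y\in[x+a,x+4a/3)$. We bound the number of op-squares of each kind, and then show that almost every blocking op-square is of one of them.

\begin{lemma}\label{lem:periodic}
There are at most $\sum_\Pi(m-3)_+$ periodic basic op-squares, where the sum is over all progressions.
\end{lemma}
\begin{proof}
The right arm of such an op-square $(x,\ell)$ lies in a run $w[\alpha,\beta)$ with period $p\le\ell/5$. We have $x<\alpha+p$. Otherwise this run would share $w[x-p,x+\ell)$ with the run with period $\ell$ that contains the op-square, contrary to Proposition~\ref{prop:overlap}(a). So $x+p$ is the first point of a progression $\Pi$ of size $m=\lfloor(\beta-x)/p\rfloor-1$, and we charge the op-square to $\Pi$.

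The progression determines $x$. The arm lengths charged to it lie in $[5p,(m+2)p)$. They are congruent modulo $p$, by \eqref{eq:border} and Proposition~\ref{prop:sync}(a). Hence there are at most $(m-3)_+$ of them.
\end{proof}

\begin{lemma}\label{lem:covered}
There are at most $3Y$ covered op-squares.
\end{lemma}
\begin{proof}
Fix $\ell$. Take the smallest $x$ such that $(x,\ell)$ is covered, together with its value of $a$. The interval $[x,x+4a/3)$ contains at least $a/3$ points $y$ for which $(y-\ell,y)$ is spare. It contains at most $a$ centers of op-squares with arm length $\ell$, as these all lie in $[x,x+a)$. Repeat to the right of this interval, and sum over $\ell$.
\end{proof}

\begin{lemma}\label{lem:ten}
Let $\rho=w[\alpha,\beta)$ be a run with period $p$, and let $x$ be a point with $x-\alpha\ge12p$ and $\beta-x\ge12p$. Among the basic op-squares $(x,\ell)$ with $\ell>p$ and rank less than $\rk(\rho)$, at most $10$ are neither periodic nor covered.
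\end{lemma}
\begin{proof}
Let $\ell_1<\dots<\ell_h$ be the arm lengths of the non-periodic ones, and let $v_s=w[x,x+\ell_s)$. Assume that $h>10$. We will show that $(x,\ell_s)$ is covered for $10\le s<h$. Put $a=\beta-x$, $R=\beta-\alpha\ge24p$, and $D=4R/3$.

We first show that the lengths grow quickly. By \eqref{eq:border}, $\ell_{s+1}-\ell_s$ is a local period of $v_{s+1}$. Hence
\begin{equation}\label{eq:gap}
\ell_{s+1}-\ell_s>\ell_{s+1}/5,\qquad\text{that is,}\qquad\ell_{s+1}>\tfrac54\ell_s.
\end{equation}
By Proposition~\ref{prop:overlap}(b), we have $\ell_1>R-p\ge a$. By \eqref{eq:border}, $v_1$ has an op-occurrence at $x+\ell_2-\ell_1$. By Proposition~\ref{prop:sync}(b), this point is outside the core of $\rho$, so $\ell_2-\ell_1>a-p$. Symmetrically, $\ell_2-\ell_1>x-\alpha-p$. Thus
\[
\ell_2>\tfrac32R-2p\ge\tfrac{17}{12}R,\qquad\ell_9>\bigl(\tfrac54\bigr)^7\cdot\tfrac{17}{12}R>6.75\,R>5D.
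\]

Fix $10\le s<h$, let $\ell=\ell_s$, and take an integer $y\in[x+a,x+4a/3)$. Then $y\ge\beta$ and $y-x<y-\alpha<D$. We check in three steps that $(y-\ell,y)$ is a spare link.

\emph{It is a link.} The suffix $Z=w[y,x+\ell)$ of $v_s$ is longer than $4D$ and has an op-occurrence at $y-\ell$. Suppose that it has another one at some $z$ with $y-\ell<z<y$. Since $\rk(Z)<\rk(\rho)$, that occurrence does not contain $\rho$. Hence $z>\alpha$ or $z+|Z|<\beta$. In the first case $y-z<D$. In the second case $z-(y-\ell)=z+|Z|-x<a<D$. Either way, $Z$ has two op-occurrences at distance less than $D$, and therefore a local period less than $D$.

By \eqref{eq:gap}, we have $\ell-\ell_{s-1}>D>y-x$, so $Z$ contains the suffix of $v_s$ of length $\ell_{s-1}$. By \eqref{eq:border}, this suffix is order-isomorphic to $v_{s-1}$. So $v_{s-1}$ has a local period less than $D<\ell_{s-1}/5$, contradicting its choice.

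\emph{The pair $(y,\ell)$ is not an op-square.} The fragment $w[y-\ell,y)$ contains $\rho$. The fragment $w[y,y+\ell)$ lies in $v_{s+1}$, because $\ell_{s+1}-\ell>D$ by \eqref{eq:gap}. So the second fragment has smaller rank than the first, and they are not order-isomorphic.

\emph{The link is external.} Suppose that $y-\ell$ and $y$ belong to a progression with period $p'$, which must divide $\ell$. The previous step excludes $p'=\ell$, so $p'\le\ell/2$ and $y+p'<x+\ell$. The run of this progression then shares $w[y-\ell,y+p')$ with the run with period $\ell$ that contains the op-square $(x,\ell)$. This contradicts Proposition~\ref{prop:overlap}(a).
\end{proof}

We can now combine the two budgets.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The first bound is Lemma~\ref{lem:anchor}. For the second, choose a blocking op-square for every blocked claim. By Lemma~\ref{lem:claims}, these op-squares are different. For a given pair $(x,\Pi)$, at most $\min\{\mu-1,10\}$ of the chosen op-squares are neither periodic nor covered. This is clear for $\mu\le11$, and follows from Lemma~\ref{lem:ten} for $\mu\ge12$. Over a whole progression, these numbers add up to
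\[
B(m)=\sum_{i=1}^{10}(m-2i)_+.
\]
A moving progression makes $\max\{1,m(m-1)\}$ claims. So Lemmas~\ref{lem:claims}, \ref{lem:periodic}, and~\ref{lem:covered} give
\[
(\sigma-1)n\ge\sum_{\Pi\text{ moving}}\bigl(\max\{1,m(m-1)\}-B(m)\bigr)-\sum_\Pi(m-3)_+-3Y.
\]
Add three times the inequality of Lemma~\ref{lem:links}. The terms with $Y$ cancel. A non-moving progression contributes $3G(m)-(m-3)_+\ge0$. Hence
\[
(\sigma-1)n+3n\log n\ge\sum_{\Pi\text{ moving}}H(m),
\]
where
\[
H(m)=\max\{1,m(m-1)\}-B(m)-(m-3)_++3+3G(m).
\]
By \eqref{eq:T}, it suffices to show that $H(m)\ge4Q(m)$. For small $m$ we compute:
\[
\begin{array}{c|ccccc}
m&1&2&3&4&5\\\hline
H(m)&4&8&16.2\ldots&24&36.8\ldots\\
4Q(m)&4&8&16&24&36
\end{array}
\]
For $m\ge6$, put $j=\min\{10,\lfloor m/2\rfloor\}\ge3$, so that $B(m)=jm-j^2-j$. Using $4Q(m)+3\lfloor m/2\rfloor\le m^2+3.5m$, we obtain
\[
H(m)-4Q(m)\ge3m\log m-(8.5+j)m+j^2+j+12.
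\]
The minimum of $3m\log m-cm$ over real $m>0$ is $-3\cdot2^{c/3}/(e\ln2)$. For $c=8.5+j$, this is greater than $-11.4\cdot2^{j/3}$. The proof is completed by the following table.
\[
\begin{array}{c|cccccccc}
j&3&4&5&6&7&8&9&10\\\hline
\lceil11.4\cdot2^{j/3}\rceil&23&29&37&46&58&73&92&115\\
j^2+j+12&24&32&42&54&68&84&102&122
\end{array}\qedhere
\]
\end{proof}

For very large alphabets we need one more estimate.

\begin{lemma}\label{lem:huge}
If $n=q\sigma+r$ with $0\le r<\sigma$, then $M(n,\sigma)\le\frac14(q\sigma^2+r^2)+\Oh(n^{3/2}\log n)$.
\end{lemma}
\begin{proof}
Since $m\le1+G(m)$, Lemma~\ref{lem:links} shows that the moving progressions have total size at most $n\log n$. As $Q(m)\le m^2$, those with $m\le\sqrt n$ contribute at most $n^{3/2}\log n$ to \eqref{eq:T}.

The others are pairwise disjoint. Indeed, suppose that progressions with periods $p<p'$ and sizes $m,m'$ share a point. Then $m\le mp<p'$ by Proposition~\ref{prop:overlap}(b), so $mm'<p'm'\le n$. The sizes of the large progressions thus add up to at most $n$, and each is at most $\sigma$ by Proposition~\ref{prop:growth}. By convexity, their squares add up to at most $q\sigma^2+r^2$. Finally, $Q(m)\le m^2/4+m$.
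\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The minimum in the statement is at least $\sigma n/8$, so we may ignore errors of order $o(\sigma n)$. The upper bound follows from Theorem~\ref{thm:upper} if $\sigma\le n^{3/4}$, because then $r(\sigma-r)=o(\sigma n)$. For $\sigma>n^{3/4}$ it follows from Lemmas~\ref{lem:anchor} and~\ref{lem:huge}.

If $\sigma/\log n\to\infty$, and in particular if $\sigma>\sqrt n$, Proposition~\ref{prop:large} gives the lower bound with op-squares that are distinct as words. For $\sigma\le\sqrt n$, apply Proposition~\ref{prop:small} with $d=\min\{\sigma-1,\lfloor\log(n/\sigma^2)\rfloor\}$.

If $d=\sigma-1$, we obtain $(\sigma-1)n-2^\sigma$ op-squares. Here $2^\sigma\le n$, so $2^\sigma/\sigma\le n/\log n$ and $2^\sigma=o(\sigma n)$. Otherwise $\sigma>d+1>\log n-2\log\sigma$, so $\sigma\to\infty$. The number of op-squares is then at least
\[
dn+\tfrac14(\sigma-d)n-\Oh(n)\ge\tfrac14\sigma n+\tfrac34\,n\log n-\Oh(n\log\sigma).
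\]
The error term is $o(\sigma n)$, and $\sigma n\ge q\sigma^2+r^2$.
\end{proof}

\section{Algorithm}\label{sec:algo}
The counting part of Theorem~\ref{thm:noniso} follows from Theorems~\ref{thm:upper} and~\ref{thm:nonisolower}. For the reporting part we use two results of~\cite{GGL}. Given a string over $\{1,\dots,\sigma\}$, one can list all occurrences of op-squares in $\Oh(\sigma n)$ time, and one can build the order-preserving suffix tree in $\Oh(\sigma n)$ time. We filter the list with the longest-previous-factor array, which also appears in the counting algorithm of~\cite{NRW}.

Let $L(i)=\max_{j<i}\lce(j,i)$, with $L(0)=0$. Label each node of the tree with its smallest leaf. For $i>0$, the value $L(i)$ is the string depth of the parent of the highest node labeled $i$. So all these values can be found in $\Oh(n)$ time.

Every op-occurrence of an op-square is itself an op-square. Thus $(x,\ell)$ is the leftmost member of its isomorphism class exactly when $2\ell>L(x-\ell)$. We report the op-squares that pass this constant-time test. The total time is $\Oh(\sigma n)$, which is optimal in the worst case by Theorem~\ref{thm:nonisolower}. This completes the proof of Theorem~\ref{thm:noniso}.

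\section{Open Problems}
Two leading constants remain undetermined. One is for op-squares that are distinct as words when $\sigma=\Oh(\log n)$, where our extremal strings repeat the same short op-squares many times. The other is for pairwise non-order-isomorphic op-squares, for which we only know the order of growth.

\end{document}
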